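\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}

\title{$2.625$-Approximation for Coflow Scheduling\\ via Slot Weighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a deterministic $\frac{21}{8}(=2.625)$-approximation for Coflow Scheduling and a deterministic $3$-approximation for Coflow Scheduling with release dates. The best previous ratios were $\frac{58}{21}\approx 2.762$ and $\frac{1821}{575}\approx 3.167$, obtained by Cherniavskii et al.\ as improvements of the ratios $3.415$ and $4.36$ of Rohwedder and Schnaars. Our algorithms replace the usual random stretching of the LP solution by a deterministic weighting of its time slots. The weighting leaves spare capacity around urgent edges, which lets us finish these edges early without delaying anything else. It also respects release dates automatically. The gap to the hardness threshold of $2$ remains open.
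\end{abstract}

\section{Introduction}
A stage of a distributed computation typically consists of many data transfers, and the next stage can begin only when the last of them has arrived. Coflow Scheduling \cite{CZS14} is the problem of ordering such groups of transfers on a shared switch.

The input consists of a bipartite multigraph $G=(V,E)$, a partition of $E$ into \emph{coflows} $E_1,\dots,E_n$, and weights $\omega_1,\dots,\omega_n>0$. A schedule places every edge in a time slot $t\in\{1,2,\dots\}$ so that the edges in each slot form a matching. The finishing time $C_j^*$ is the last slot used by $E_j$, and the objective is to minimize $\sum_j\omega_jC_j^*$. In the variant with release dates, $E_j$ may only use slots after a given integer $r_j\ge0$.

The problem contains Concurrent Open Shop Scheduling, so a $(2-\epsilon)$-approximation would imply $\mathrm{P}=\mathrm{NP}$ \cite{SS13}. After the first constant-factor algorithms \cite{QSZ15}, several works reached the ratio $4$ without and $5$ with release dates \cite{AKPY17,SG18,Fuk22}. Rohwedder and Schnaars \cite{RS25} improved these to $\frac{140}{41}<3.415$ and $4.36$. They derive fractionally feasible deadlines from a time-indexed LP by the method of Im et al.\ \cite{IMPP19}, cut time into blocks, and assign edges to blocks by iterated rounding, at a price of two extra slots per block. Cherniavskii et al.\ \cite{CFK26} reduced this price to one slot per block and showed that one chosen block needs no extra slot. Together with a list coloring argument for release dates, this gave the ratios $\frac{58}{21}$ and $\frac{1821}{575}$, which to our knowledge are the best known.

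\subsection{Our Contribution}
We improve both ratios.

\begin{theorem}\label{thm:main}
Coflow Scheduling without release dates has a deterministic polynomial time $\frac{21}{8}$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:release}
Coflow Scheduling with release dates has a deterministic polynomial time $3$-approximation algorithm.
\end{theorem}

Both guarantees are relative to the time-indexed relaxation \eqref{lp} of Section~\ref{sec:deadlines}, so they also bound its integrality gap. For coflows that finish late we obtain the factor $2$ up to a lower order term. In contrast to the asymptotic result of \cite{RS25}, this bound holds for each coflow separately.

\begin{theorem}\label{thm:asymp}
With or without release dates, any feasible solution $(x,c)$ of \eqref{lp} can be converted in polynomial time into a schedule with $C_j^*\le 2c_j+4\sqrt{c_j}$ for all $j$.
\end{theorem}

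\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccc}\toprule
Case & \cite{RS25} & \cite{CFK26} & This work\\\midrule
No release dates & $3.415$ & $2.762$ & $2.625$\\
Release dates & $4.36$ & $3.167$ & $3$\\\bottomrule
\end{tabular}
\caption{Approximation ratios for Coflow Scheduling, rounded up.}
\end{table}

From \cite{RS25} we take the block structure and the analysis by averaging over several schedules, and from \cite{CFK26} the rounding theorem. What changes is the fractional solution that gets rounded. Earlier algorithms slow down the LP schedule by a factor $1/\theta$, where $\theta\in(0,1]$ has density $2\theta$ \cite{SS97,QS02,IMPP19}. We use a discrete version of the \emph{average} of all these slowed-down schedules. This amounts to giving the slots of the LP linearly decreasing weights, and it has two consequences.

First, an edge with a very small deadline is processed almost twice, although it is needed only once. The surplus is free capacity at both of its endpoints. We use it to cut the first block into two parts and to finish the urgent edges in the earlier part. This additional block boundary costs no extra slot. Second, the weights defining a block vanish on all late slots of the LP. With suitable block lengths, every edge is therefore released before its block begins.

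We do not obtain a $(2+\epsilon)$-approximation for all instances, and we do not rule one out. Section~\ref{sec:asymp} describes where our approach loses.

\subsection{Organization}
Section~\ref{sec:prelim} collects notation and known tools. Section~\ref{sec:framework} presents the algorithm and derives Theorem~\ref{thm:main} from a guarantee for edge allocation, which is proved in Section~\ref{sec:alloc}. Section~\ref{sec:asymp} proves Theorem~\ref{thm:asymp}. The appendix contains the proof of Theorem~\ref{thm:release} and, for completeness, a proof of the rounding theorem.

\section{Preliminaries}\label{sec:prelim}
We write $[m]=\{1,\dots,m\}$ and $(z)_+=\max\{z,0\}$. The set of edges at a vertex $v$ is $\delta(v)$. For $B\subseteq E$, we let $\deg_B(v)=|B\cap\delta(v)|$ and $\Delta(B)=\max_v\deg_B(v)$. Coflows are nonempty. As in \cite{CFK26} and the main body of \cite{RS25}, parallel edges are listed individually in the input. An edge inherits the parameters of its coflow, so for instance $r_e=r_j$ for $e\in E_j$.

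Among the slots $r_e+1,\dots,r_e+|E|$, at least one contains no edge other than $e$. Hence some optimal schedule ends by time $T:=\max_jr_j+|E|$. For the same reason, coflows with $r_j\ge|E|$ can be set aside and inserted into empty slots at the very end, where they finish by time $2r_j$. Since all our ratios exceed $2$, we may assume that $T$ is polynomially bounded.

\begin{theorem}[K\H{o}nig \cite{Kon16}]\label{thm:konig}
An edge set $B$ of a bipartite multigraph can be partitioned into $\Delta(B)$ matchings in polynomial time.
\end{theorem}

We also use that the incidence matrix of a bipartite multigraph is totally unimodular \cite{Sch86}. Our last tool is the following rounding theorem, whose proof is recalled in Appendix~\ref{app:rounding}.

\begin{theorem}[Cherniavskii et al.\ \cite{CFK26}]\label{thm:rounding}
Let $b_{v,i}$ be nonnegative integers for $v\in V$ and $i\in[m]$, and let $y\ge0$ satisfy
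\[
\sum_{i\in[m]}y_{i,e}=1\quad(e\in E),\qquad \sum_{e\in\delta(v)}y_{i,e}\le b_{v,i}\quad(v\in V,\ i\in[m]).
\]
In polynomial time one can partition $E$ into $B_1,\dots,B_m$ such that $y_{i,e}>0$ for all $e\in B_i$, and for every vertex $v$,
\[
\deg_{B_1}(v)\le b_{v,1}\qquad\text{and}\qquad\deg_{B_i}(v)\le b_{v,i}+1\quad(i\ge2).
\]
\end{theorem}

\section{Algorithmic Framework}\label{sec:framework}
Section~\ref{sec:deadlines} applies with and without release dates. In the remainder of this section all release dates are zero.

\subsection{Coflow Deadlines}\label{sec:deadlines}
We start from the standard time-indexed relaxation, see \cite{IMPP19,Fuk22}.
\begin{equation}\tag{LP D}\label{lp}
\begin{aligned}
\min\quad&\textstyle\sum_{j\in[n]}\omega_jc_j\\
\text{s.t.}\quad&\textstyle\sum_{t\in[T]}x_{t,e}=1&&\forall e\in E\\
&\textstyle\sum_{e\in\delta(v)}x_{t,e}\le1&&\forall v\in V,\ t\in[T]\\
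&\textstyle\sum_{t\in[T]}t\,x_{t,e}\le c_j&&\forall j\in[n],\ e\in E_j\\
&x_{t,e}=0&&\forall e\in E,\ t\le r_e\\
&x\ge0
\end{aligned}
\end{equation}
Its optimal value $\LP$ is at most $\OPT$. Fix a feasible solution $(x,c)$, in which we may assume $c_j\le T$. The \emph{deadline} of coflow $E_j$ is
\[
C_j:=2c_j-1\ge1 .
\]
For an optimal solution we thus have
\begin{equation}\label{eq:cost}
\sum_{j\in[n]}\omega_j(C_j+1)=2\cdot\LP .
\end{equation}

\begin{lemma}\label{lem:degree}
For every $u\ge1$, each vertex is incident with fewer than $u$ edges $e$ that have $C_e<u$.
\end{lemma}
\begin{proof}
Suppose there are $k\ge1$ such edges at a vertex. Together they receive $k$ units of processing, at most one in each slot, so their values $c_e$ sum to at least $1+\dots+k$. Hence $k^2\le\sum_eC_e<ku$.
\end{proof}

We now define the slot weights. For real $S>1$, integer $t\ge1$ and $e\in E$, let
\[
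h_S(t):=\frac{2\,(S-t)_+}{S-1},\qquad A(S):=\sum_{t\ge1}h_S(t),\qquad p_e(S):=\sum_{t\in[T]}h_S(t)\,x_{t,e}.
\]
One should think of $p_e(S)$ as the amount of processing that $e$ has received by time $S$ in a new fractional schedule. This amount may exceed $1$. For comparison, slowing down a continuous schedule by $1/\theta$ gives weight $1/\theta$ to all times $t\le\theta S$, and averaging this with density $2\theta$ gives the weight $2(1-t/S)_+$.

\begin{lemma}\label{lem:weights}
Let $S'\ge S>1$, $L=\lceil S\rceil$ and $\sigma=L-S$.
\begin{itemize}
\item[(a)] Every edge $e$ satisfies $p_e(S')\ge p_e(S)\ge 2-\frac{C_e-1}{S-1}$. In particular, $p_e(S)\ge1$ if $C_e\le S$.
\item[(b)] Every vertex $v$ satisfies
\[
\sum_{e\in\delta(v)}p_e(S)\le A(S)\qquad\text{and}\qquad\sum_{e\in\delta(v)}\bigl(p_e(S')-p_e(S)\bigr)\le A(S')-A(S).
\]
\item[(c)] We have $A(S)=S+\frac{\sigma(1-\sigma)}{S-1}=L-\frac{\sigma(L-2)}{S-1}$. In particular $A(S)\le L$, and $A(S+\tau)-A(S)\le\tau$ for every positive integer $\tau$.
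\end{itemize}
\end{lemma}
\begin{proof}
The weight $h_S(t)=2\bigl(1-\frac{t-1}{S-1}\bigr)_+$ is nondecreasing in $S$, and hence so is $p_e(S)$. Omitting the positive part gives
\[
p_e(S)\ge\frac{2\,(S-\sum_tt\,x_{t,e})}{S-1}\ge\frac{2(S-c_e)}{S-1}=2-\frac{C_e-1}{S-1},
\]
which proves (a). For (b), add up the matching constraints at $v$ with the nonnegative multipliers $h_S(t)$, respectively $h_{S'}(t)-h_S(t)$. For (c), summing over $t=1,\dots,L-1$ gives
\[
A(S)=\frac{(L-1)(2S-L)}{S-1}=\frac{(S-1+\sigma)(S-\sigma)}{S-1}=S+\frac{\sigma(1-\sigma)}{S-1}.
\]
Thus $L-A(S)=\sigma\frac{S-2+\sigma}{S-1}=\frac{\sigma(L-2)}{S-1}\ge0$. Replacing $S$ by $S+\tau$ leaves $\sigma$ unchanged and does not increase $\frac{\sigma(1-\sigma)}{S-1}$.
\end{proof}

\subsection{Integral Edge Assignments with Guarantees}\label{sec:guarantees}
The allocation algorithm has a real parameter $S\in(2,6]$ and a positive integer parameter $\tau$. We write
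\[
L=\lceil S\rceil,\qquad\sigma=L-S,\qquad\lambda=\sigma(L-2).
\]
The first block has $L$ slots and serves all deadlines up to $S$. Each further block has $\tau+1$ slots and serves the next $\tau$ units of deadlines. Moreover, the edges with $C_e<u$, which we call \emph{urgent}, are placed in the first $a$ slots. We use two choices of $a$ and $u$:
\begin{align*}
\text{Variant I:}\quad&a=\lceil L/2\rceil,&&u=\max\bigl\{\min\{1+\lambda,\,2\},\ 1+\lambda/2\bigr\};\\
\text{Variant II:}\quad&a=4,&&u=1+\lambda,\qquad\text{allowed only if $L=6$ and $\lambda\le2$.}
\end{align*}
In both variants $1\le u\le\min\{3,S\}$. Indeed, $\lambda<L-2\le4$ gives $u\le3$, and for $L=3$ we have $u<2$.

\begin{theorem}\label{thm:alloc}
Assume that there are no release dates. For rational $S\in(2,6]$, a positive integer $\tau$ and either variant, one can compute in polynomial time a schedule with $C_j^*\le f(C_j)$ for all $j$, where
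\[
f(C):=L+(\tau+1)N(C)-(L-a)\,\mathbf 1[C<u]
\]
and $N(C)$ is the number of integers $i\ge0$ with $S+i\tau<C$.
\end{theorem}

\subsection{Combining the Guarantees}
To compare the best choice of parameters with the optimum, we average over the following distribution.
\begin{itemize}
\item With probability $\frac34$, let $\tau=3$ and draw $S$ uniformly from $(\frac{11}4,\frac{23}4)$. Use Variant~II if $S\ge\frac{11}2$ and Variant~I otherwise.
\item With probability $\frac14$, let $\tau=4$ and draw $S$ uniformly from $(2,6)$. Use Variant~I.
\end{itemize}
Variant~II is allowed where it is used, since there $L=6$ and $\sigma\le\frac12$.

\begin{lemma}\label{lem:average}
For every $C\ge1$ we have $\E[f(C)]\le\frac{21}{16}(C+1)$.
\end{lemma}
\begin{proof}
Write $C=1+z$. We multiply all probabilities by $16$, so that $S$ has density $4$ in the case $\tau=3$ and density $1$ in the case $\tau=4$. Then
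\[
16\,\E[L]=4\bigl(\tfrac14\cdot3+4+5+\tfrac34\cdot6\bigr)+(3+4+5+6)=75 .
\]
If $S$ is uniform on $(\xi,\xi+\tau)$, the points $S+i\tau$ cover $(\xi,\infty)$ with density $1/\tau$, so $\E[N(C)]=(C-\xi)_+/\tau$. Therefore
\[
16\,\E[f(C)]=75+16\bigl(z-\tfrac74\bigr)_++5(z-1)_+-R(z),
\]
where $R(z):=16\,\E\bigl[(L-a)\mathbf 1[C<u]\bigr]\ge0$ is the saving due to the urgent edges. This must be at most $21(C+1)=42+21z$, so we have to show
\begin{equation}\label{eq:need}
R(z)\ \ge\ \begin{cases}33-21z&\text{if }0\le z<1,\\ 28-16z&\text{if }1\le z<\frac74,\\ 0&\text{if }z\ge\frac74.\end{cases}
\end{equation}
The last case is trivial. In Variant~I, the condition $C<u$ means $\sigma>\frac{z}{L-2}$ if $z<1$, and $\sigma>\frac{2z}{L-2}$ if $z\ge1$. In Variant~II it means $\sigma>\frac z4$. Table~\ref{tab:savings} divides the distribution into seven parts. The contribution of a part to $R(z)$ is the product of its density, the value $L-a$, and the length of the set of $\sigma$ in its range that satisfy the condition. Adding up the two last columns, we get
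\[
R(z)\ge33-\tfrac{169}{12}z\ge33-21z\quad(0\le z<1),\qquad
R(z)\ge29-\tfrac{97}{6}z\ge28-16z\quad(1\le z<\tfrac74).
\]
This proves \eqref{eq:need}.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccccccc}\toprule
$L$&$\tau$&Range of $\sigma$&Variant&Density&$L-a$&$0\le z<1$&$1\le z<\frac74$\\\midrule
$3$&$4$&$(0,1)$&I&$1$&$1$&$1-z$&$0$\\
$3$&$3$&$(0,\frac14)$&I&$4$&$1$&$1-4z$&$0$\\
$4$&$3,4$&$(0,1)$&I&$5$&$2$&$10-5z$&$0$\\
$5$&$3,4$&$(0,1)$&I&$5$&$2$&$10-\frac{10}3z$&$10-\frac{20}3z$\\
$6$&$4$&$(0,1)$&I&$1$&$3$&$3-\frac34z$&$3-\frac32z$\\
$6$&$3$&$(\frac12,1)$&I&$4$&$3$&$6$&$12-6z$\\
$6$&$3$&$(\frac14,\frac12)$&II&$4$&$2$&$2$&$4-2z$\\\bottomrule
\end{tabular}
\caption{Lower bounds on the contributions to $R(z)$. Each contribution equals the positive part of its entry.}
\label{tab:savings}
\end{table}

\subsection{Main Theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
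Solve \eqref{lp} optimally and let $\Phi:=\sum_j\omega_jf(C_j)$, viewed as a function of $\tau$ and $S$. By Lemma~\ref{lem:average} and \eqref{eq:cost},
\[
\E[\Phi]\le\frac{21}{16}\sum_{j\in[n]}\omega_j(C_j+1)=\frac{21}{8}\,\LP .
\]
For fixed $\tau$, the value of $\Phi$ can change only at the following points $S$ of the respective interval: the integers, the point $\frac{11}2$, the points with $S\equiv C_j\pmod\tau$ for some $j$, and the points with $\lambda\in\{C_j-1,\,2(C_j-1)\}$ for some $j$. These are $O(n)$ explicit rational numbers. For both values of $\tau$, evaluate $\Phi$ at the midpoint of each of the resulting subintervals, and pick the parameters with the smallest value. This value is at most $\E[\Phi]$. With these parameters, Theorem~\ref{thm:alloc} returns a schedule of cost at most $\frac{21}8\LP\le\frac{21}8\OPT$.
\end{proof}

\section{Integral Edge Assignments with Guarantees}\label{sec:alloc}
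This section proves Theorem~\ref{thm:alloc}. We first assign the edges to blocks, then show that the endpoints of urgent edges have spare capacity in the first block, and finally use this capacity to reorder that block.

\subsection{Assigning Edges to Blocks}
The following lemma allows release dates, as we will use it for Theorems~\ref{thm:release} and~\ref{thm:asymp} as well.

\begin{lemma}\label{lem:blocks}
Let $1<S_1<\dots<S_m$ be rational numbers such that $S_m\ge\max_jC_j$ and all differences $\tau_i:=S_i-S_{i-1}$, $i\ge2$, are integers. For $v\in V$ let $b_v$ be an integer with
\[
b_v\ \ge\ \ell_v:=\sum_{e\in\delta(v)}\min\{1,p_e(S_1)\}.
\]
The choice $b_v=\lceil S_1\rceil$ always has this property. In polynomial time one can partition $E$ into $B_1,\dots,B_m$ such that:
\begin{itemize}
\item[(a)] if $C_e\le S_i$, then $e\in B_1\cup\dots\cup B_i$;
\item[(b)] $\deg_{B_1}(v)\le b_v$ for all $v$, and $\Delta(B_i)\le\tau_i+1$ for all $i\ge2$;
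\item[(c)] the release date of an edge in $B_i$ allows it to use any slot $t\ge\lceil S_i\rceil-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:weights}(b) and (c) give $\ell_v\le A(S_1)\le\lceil S_1\rceil$. Define
\[
y_{1,e}:=\min\{1,p_e(S_1)\},\qquad y_{i,e}:=\min\{1,p_e(S_i)\}-\min\{1,p_e(S_{i-1})\}\quad(i\ge2).
\]
By Lemma~\ref{lem:weights}(a), we have $y\ge0$, and $C_e\le S_i$ implies $y_{1,e}+\dots+y_{i,e}=1$ and $y_{k,e}=0$ for $k>i$. In particular every edge is fully assigned. The load of $v$ in the first block is $\ell_v\le b_v$. For $i\ge2$, Lemma~\ref{lem:weights}(b) and (c) give
\[
\sum_{e\in\delta(v)}y_{i,e}\le\sum_{e\in\delta(v)}\bigl(p_e(S_i)-p_e(S_{i-1})\bigr)\le A(S_i)-A(S_{i-1})\le\tau_i .
\]
Theorem~\ref{thm:rounding} with $b_{v,1}=b_v$ and $b_{v,i}=\tau_i$ now yields a partition satisfying (a) and (b). If $e\in B_i$, then $y_{i,e}>0$ and so $p_e(S_i)>0$. Hence $x_{t,e}>0$ for some integer $t<S_i$, and $r_e<t\le\lceil S_i\rceil-1$. This proves (c).
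\end{proof}

\subsection{Spare Capacity at Urgent Edges}
Take the parameters of Section~\ref{sec:guarantees} and let $S_1=S$. Let $k_v$ be the number of urgent edges at $v$. By Lemma~\ref{lem:degree}, we have $k_v<u\le3$.

\begin{lemma}\label{lem:surplus}
In Variant~I, $\ell_v\le L-k_v$ for all $v$. In Variant~II, $\ell_v\le L-\min\{k_v,1\}$ for all $v$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:weights}(a), each urgent edge has a surplus $p_e(S)-1\ge1-\frac{u-1}{S-1}$, which is nonnegative because $u\le S$. This surplus is counted in $\sum_{e\in\delta(v)}p_e(S)$ but not in $\ell_v$. Lemma~\ref{lem:weights}(b) and (c) therefore give
\begin{equation}\label{eq:surplus}
\ell_v\ \le\ L-\frac{\lambda}{S-1}-k_v\Bigl(1-\frac{u-1}{S-1}\Bigr)\ =\ L-k_v-\frac{\lambda-k_v(u-1)}{S-1}.
\end{equation}

In Variant~I it suffices to show $k_v(u-1)\le\lambda$. If $u\le2$, then $k_v\le1$ and $u-1\le\lambda$. If $u>2$, then $k_v\le2$ and $u-1=\lambda/2$. The inequality holds in both cases.

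In Variant~II we have $u-1=\lambda$, so the bound in \eqref{eq:surplus} is at most $L$ for $k_v=0$ and equals $L-1$ for $k_v=1$. It is nonincreasing in $k_v$.
\end{proof}

\subsection{Splitting the First Block}
The spare capacity is exploited by a standard flow argument. Unlike iterated rounding, it makes no error.

\begin{lemma}\label{lem:split}
Let $U\subseteq B\subseteq E$ and let $1\le a<L$ be integers such that
\begin{equation}\label{eq:density}
\frac{\deg_U(v)}{a}+\frac{\deg_{B\setminus U}(v)}{L}\le1\qquad\text{for all }v\in V.
\end{equation}
Then, in polynomial time, $B$ can be scheduled in the slots $1,\dots,L$ so that $U$ uses only the slots $1,\dots,a$.
\end{lemma}
\begin{proof}
Consider the system in $w\in[0,1]^B$ given by $w_e=1$ for $e\in U$ and
\[
\sum_{e\in B\cap\delta(v)}w_e\le a,\qquad\sum_{e\in B\cap\delta(v)}(1-w_e)\le L-a\qquad(v\in V).
\]
Setting $w_e=a/L$ on $B\setminus U$ gives a solution. Indeed, the first inequality is then \eqref{eq:density} multiplied by $a$, and the second follows from $\deg_{B\setminus U}(v)\le L$. By total unimodularity, an integral solution exists and can be found in polynomial time. By Theorem~\ref{thm:konig}, its edges with $w_e=1$ fit into the first $a$ slots, and the others fit into the remaining $L-a$ slots.
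\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alloc}]
Apply Lemma~\ref{lem:blocks} with $S_i=S+(i-1)\tau$. Since $C_j\le2T$, polynomially many blocks suffice. We take $b_v=L-k_v$ in Variant~I and $b_v=L-\min\{k_v,1\}$ in Variant~II, which Lemma~\ref{lem:surplus} permits. As $u\le S$, the set $U$ of urgent edges is contained in $B_1$.

We verify \eqref{eq:density} for $B=B_1$. Let $q_v=\deg_{B_1\setminus U}(v)$, so that $q_v\le b_v-k_v$. In Variant~I we have $q_v\le L-2k_v$ and $a\ge L/2$, hence
\[
\frac{k_v}{a}+\frac{q_v}{L}\le\frac{2k_v+q_v}{L}\le1 .
\]
In Variant~II, for $k_v=0,1,2$ we have $q_v\le6,4,3$, respectively. In all three cases $\frac{k_v}4+\frac{q_v}6\le1$.

We can thus schedule $B_1$ in the first $L$ slots by Lemma~\ref{lem:split}, and the urgent coflows finish by time $a$. By Theorem~\ref{thm:konig}, we then schedule $B_2,B_3,\dots$ one after another in $\tau+1$ slots each, so that $B_i$ ends by time $L+(\tau+1)(i-1)$. The smallest index $i$ with $C_j\le S_i$ is $N(C_j)+1$. By Lemma~\ref{lem:blocks}(a), coflow $E_j$ finishes by time $L+(\tau+1)N(C_j)$. For an urgent coflow we have $N(C_j)=0$ and $f(C_j)=a$. So $C_j^*\le f(C_j)$ for all $j$.
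\end{proof}

\section{Asymptotic Factor $2$ for Every Coflow}\label{sec:asymp}
For large deadlines it pays to let the blocks grow. If they grow by one slot at a time, each of them starts exactly when its release dates permit.

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Apply Lemma~\ref{lem:blocks} with $S_i=1+\frac{i(i+1)}2$ and $b_v=2$, so that $\tau_i=i$ for $i\ge2$. Then $\Delta(B_i)\le i+1$ for all $i\ge1$. Schedule $B_i$ in the $i+1$ slots $S_i-1,\dots,S_i+i-1$. These ranges are disjoint because $S_{i+1}-1=S_i+i$, and the release dates are respected by Lemma~\ref{lem:blocks}(c).

If $C_j\le2$, then $C_j^*\le2$. Otherwise $S_{i-1}<C_j\le S_i$ for some $i\ge2$, and $C_j^*\le S_i+i-1=S_{i-1}+2i-1$. The claim follows from $S_{i-1}<2c_j$ and $(2i-1)^2=8S_{i-1}-7<16c_j$.
\end{proof}

For an optimal LP solution, the Cauchy--Schwarz inequality bounds the cost of this schedule by $2\,\OPT+4\sqrt{\OPT\cdot\sum_j\omega_j}$. This recovers the $(2+\epsilon)$-approximation of \cite{RS25} for instances in which $\sum_j\omega_j$ is small compared with $\OPT$.

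Everything we lose beyond the factor $2$ is lost in the passage to an integral schedule. To see this, put $p_e(0)=0$ and $p_e(1)=x_{1,e}$, and process an amount $p_e(s)-p_e(s-1)$ of each edge $e$ in slot $s=1,2,\dots$. By Lemma~\ref{lem:weights} and $p_e(2)=2x_{1,e}$, every slot is a fractional matching, and $E_j$ is complete by time $\lceil C_j\rceil\le\lfloor2c_j\rfloor$. If the deadlines $\lfloor2c_j\rfloor$ could always be met by an efficiently computable integral schedule, the approximation threshold of Coflow Scheduling would be exactly $2$. We were unable to prove or refute this.

\appendix
\section{Appendix}
\subsection{Coflow Scheduling with Release Dates}
\begin{proof}[Proof of Theorem~\ref{thm:release}]
We solve \eqref{lp} optimally, build two schedules from Lemma~\ref{lem:blocks} and Theorem~\ref{thm:konig}, and return the cheaper one.

For the first schedule, take $S_i=2i$ and $b_v=2$. Place $B_1$ in the slots $1,2$ and, for $i\ge2$, place $B_i$ in the slots $3i-3,\,3i-2,\,3i-1$. No block starts before slot $2i-1=S_i-1$, so the release dates are respected by Lemma~\ref{lem:blocks}(c). Coflow $E_j$ finishes by time
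\[
f_1(C_j):=3\lceil C_j/2\rceil-1 .
\]

For the second schedule, take $S_i=2i+1$ and $b_v=3$. For every $i\ge1$, place $B_i$ in the slots $3i-1,\,3i,\,3i+1$. The release dates are again respected, since $3i-1\ge2i=S_i-1$. Coflow $E_j$ finishes by time
\[
f_2(C_j):=3\max\{1,\lceil(C_j-1)/2\rceil\}+1 .
\]

For $C>1$, the identity $\lceil C/2\rceil+\lceil(C-1)/2\rceil=\lceil C\rceil$ gives $f_1(C)+f_2(C)=3\lceil C\rceil\le3(C+1)$. For $C=1$ the sum is $6=3(C+1)$. By \eqref{eq:cost}, the costs of the two schedules add up to at most $6\cdot\LP$, so the cheaper one costs at most $3\cdot\LP$.
\end{proof}

\subsection{Proof of the Rounding Theorem}\label{app:rounding}
The argument below is that of \cite{CFK26}, phrased in terms of extreme points.

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Initially all capacity constraints $(v,i)$ are \emph{active}. In each round we fix all variables that currently equal $0$ or $1$. We then replace $y$ by an extreme point of the polytope defined by these fixings, the assignment equations, nonnegativity and the active constraints. If $y$ is integral, we stop. Otherwise we deactivate a constraint $(v,i)$ for which the number of edges $e\in\delta(v)$ with $y_{i,e}>0$ is at most $b_{v,1}$ if $i=1$, and at most $b_{v,i}+1$ if $i\ge2$. The support of $y$ never grows, so the final point has the required properties, and there are at most $m|V|+1$ rounds. It remains to show that a constraint can be deactivated whenever $y$ is not integral.

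Suppose not. Let $F\ne\emptyset$ be the set of fractional variables, $E'$ the set of their edges, and $V'$ the set of endpoints of these edges. Restrict all constraint rows to $F$. The assignment rows of $E'$ have disjoint nonempty supports. Since $y$ is an extreme point, they extend to a basis of $\mathbb R^F$ by a set $\mathcal T$ of tight active constraints. Thus $|\mathcal T|=|F|-|E'|$. Let $\mathcal T_v$ be the set of constraints in $\mathcal T$ that belong to $v$, and define
\[
Y_{v,i}:=\sum_{e\in\delta(v):\,(i,e)\in F}(1-y_{i,e}),\qquad Y_v:=\sum_{i\in[m]}Y_{v,i}.
\]
The variables of each edge sum to $1$. Hence every $Y_v$ is an integer, and
\begin{equation}\label{eq:count}
\sum_{v\in V'}Y_v=2(|F|-|E'|)=2|\mathcal T| .
\end{equation}

For $(v,i)\in\mathcal T$, tightness shows that $Y_{v,i}$ equals the number of positive variables in the constraint minus $b_{v,i}$. Since the constraint cannot be deactivated, this integer is at least $1$ if $i=1$, and at least $2$ if $i\ge2$.

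For $v\in V'$, the rows $(v,i)$ with $Y_{v,i}>0$ have the same sum as the assignment rows of $E'\cap\delta(v)$. They therefore do not all lie in $\mathcal T$. It follows that $Y_v-\sum_{(v,i)\in\mathcal T_v}Y_{v,i}$ is a positive integer, and so
\[
Y_v\ \ge\ 2|\mathcal T_v|+1-\mathbf 1[(v,1)\in\mathcal T].
\]
Summing over $V'$ and comparing with \eqref{eq:count}, we find that $(v,1)\in\mathcal T$ for every $v\in V'$. But these rows have the same sum over the two sides of the bipartition, which contradicts their linear independence.
\end{proof}

\end{document}
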